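# Sharp light-cone decay, trapping and blow-up for massless nonlinear Dirac equations on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr, Maulén and Muñoz stated that every global solution of the one-dimensional massless Dirac equation with a symmetric, gauge-invariant polynomial potential decays in $L^2(|x|<t/\log^2t)$. We prove decay in the optimal region $|x|\le t-R(t)$, for any $R(t)\to\infty$, with matching upper and lower bounds. This holds for all global solutions for a class of potentials containing all their examples, and for all bounded solutions under a null condition. Neither boundedness nor the null condition can be dropped. In particular, their statement is false in its full generality. In every even degree at least six we give a homogeneous potential and Schwartz data whose global solution keeps almost all of its charge in $|x|\le 2/t$. The same construction gives finite-time blow-up from smooth compactly supported data. Finally, we exclude breathers of speed $c\neq\pm1$ for every potential without quadratic terms.

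## 1. Introduction

Consider, for $\psi=(u,v)$ with values in $\mathbb C^2$,
$$
i(\partial_t+\partial_x)u=\partial_{\bar u}W,\qquad i(\partial_t-\partial_x)v=\partial_{\bar v}W,\qquad \psi(0)=(u_0,v_0). \tag{1}
$$
Throughout, $W$ is a real-valued polynomial in $u,\bar u,v,\bar v$ with $W(e^{i\theta}u,e^{i\theta}v)=W(u,v)$. We call $W$ *symmetric* if $W(u,v)=W(v,u)$. By gauge invariance,
$$
F:=2\operatorname{Im}(\bar u\,\partial_{\bar u}W)=-2\operatorname{Im}(\bar v\,\partial_{\bar v}W).
$$
Regular solutions satisfy $(\partial_t+\partial_x)|u|^2=F=-(\partial_t-\partial_x)|v|^2$, and hence
$$
\partial_t(|u|^2+|v|^2)+\partial_x(|u|^2-|v|^2)=0. \tag{2}
$$
The conserved charge is $Q=\|\psi(t)\|_{L^2}^2$.

A *solution* on $[0,T)$ is a function $\psi\in C([0,T);L^2)$ whose nonlinear terms lie in $L^1_{\rm loc}([0,T)\times\mathbb R)$ and which satisfies (1) and (2) in distributions. If $\psi\in C^1([0,T);L^2)$, then (2) follows from (1) by the chain rule on almost every time slice. An *$H^1$ solution* is one in $C([0,T);H^1)$.

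### Previous results

Herr, Maulén and Muñoz [4, Theorem 1.1] state that, for every symmetric $W$, every solution in $C^1(\mathbb R;L^2)$ satisfies
$$
\lim_{t\to\infty}\|\psi(t)\|_{L^2(|x|<t/\log^2t)}=0. \tag{3}
$$
They deduce that there are no standing solitons or breathers. A mass term $u\bar v+\bar uv$ in $W$ must of course be excluded.

There is also a more serious restriction. The proof of [4, Lemma 3.3] uses that $u\overline{\partial_{\bar u}W}-v\overline{\partial_{\bar v}W}$ is real. The imaginary part of this expression is $-F$. The argument therefore covers the case $F\equiv0$, that is, $W=P(|u|^2,|v|^2)$.

More is known for particular models.

- Huh [2] described the asymptotics of the Thirring and Federbusch models, where $F\equiv0$.
- Zhang [9] proved local decay for bounded data of small charge. He allowed $W=P(|u|^2,|v|^2)$ together with cubic terms of Gross–Neveu type.
- For $W=\alpha|u|^2|v|^2+\beta(\bar uv+u\bar v)^2$, Zhang and Zhao [10] proved large-data scattering, using pointwise bounds of Huh [3]. This gives decay in the whole interior of the light cone for that family.

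Finite-time blow-up is known for Dirac equations without gauge invariance [1]. For (1), Huh and Pelinovsky [5] excluded self-similar blow-up with bounded profiles when $W=|\psi|^{2j}(\bar uv+u\bar v)^l$, and left open whether blow-up can occur. I know of no earlier example of blow-up from smooth finite-charge data for an equation of the form (1).

### New results

We call $W$ *null* if
$$
\partial_{\bar u}W(0,v)\equiv0\qquad\text{and}\qquad\partial_{\bar v}W(u,0)\equiv0.
$$
Equivalently, no monomial of $W$ has degree exactly one in $(u,\bar u)$ or exactly one in $(v,\bar v)$. The Soler potentials $(\bar uv+u\bar v)^l$, $l\ge2$, are null. A null potential can be written as $W=P_1(|u|^2)+P_2(|v|^2)+\widetilde W$, where
$$
|\partial_{\bar u}\widetilde W|\le C_M|u||v|^2,\qquad |\partial_{\bar v}\widetilde W|\le C_M|u|^2|v|\qquad\text{for }|u|,|v|\le M. \tag{4}
$$
Let $\kappa(M)$ be the least constant such that $|F|\le\kappa(M)|u|^2|v|^2$ for $|u|,|v|\le M$. It is finite by (4).

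**Theorem 1 (decay in the whole cone).** *Let $\psi$ be a solution on $[0,\infty)$. Assume one of the following.*

*(A) $W=P(|u|^2,|v|^2)+\operatorname{Re}(\zeta u^2\bar v^2)$, with $P$ any real polynomial and $\zeta\in\mathbb C$. Put $\kappa=2|\zeta|$.*

*(B) $W$ is null and $|u|,|v|\le M$ for some $M<\infty$. Put $\kappa=\kappa(M)$.*

*Let $K=e^{\kappa Q/4}$ and $\tau(R)=\int_{-\infty}^{-R}|u_0|^2+\int_R^\infty|v_0|^2$. Then for every $t\geq 0$ and almost every $x$,*
$$
\begin{aligned}
K^{-1}|u_0(x-t)|&\le|u(t,x)|\le K|u_0(x-t)|,\\
K^{-1}|v_0(x+t)|&\le|v(t,x)|\le K|v_0(x+t)|.
\end{aligned} \tag{5}
$$
*For every $R\ge0$,*
$$
\int_{|x|\le t-R}|\psi|^2\,dx\le K^2\tau(R),\qquad \liminf_{t\to\infty}\int_{|x|\le t-R}|\psi|^2\,dx\ge K^{-2}\tau(R). \tag{6}
$$
*In particular,*
$$
\|\psi(t)\|_{L^2(|x|\le t-R(t))}\to0\qquad\text{whenever }R(t)\to\infty .
$$
*In case (B), there are real phases $\phi_1,\phi_2$ such that $e^{i\phi_1(t,y)}u(t,y+t)$ and $e^{i\phi_2(t,y)}v(t,y-t)$ converge in $L^2_y$. The phases vanish if $P_1=P_2=0$.*

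*Finally, for null $W$, data in $H^1$ generate a bounded global solution if*
$$
e^{\kappa(M)Q/4}\max(\|u_0\|_\infty,\|v_0\|_\infty)<M\quad\text{for some }M. \tag{7}
$$

By (6), the region cannot be enlarged in general. Case (A) contains every potential covered by the argument of [4], every example listed there for (3), and every null potential of degree at most four. Condition (7) allows all $H^1$ data in case (A). For any null $W$, it allows arbitrary charge with small amplitude, and arbitrary amplitude with small charge.

The proof of Theorem 1 extends Huh's characteristic argument [3]. The main new construction is the next theorem, which shows that boundedness cannot be removed from (B).

**Theorem 2 (trapping and blow-up).** *Let $k\ge1$ be an integer, let $0<\varepsilon<1$, and let*
$$
W=W_k:=(|u|^{2k}+|v|^{2k})\operatorname{Re}(u^2\bar v^2).
$$
*This potential is symmetric, homogeneous and null. There are nonzero smooth solutions of each of the following kinds.*

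*(a) A solution in $\bigcap_jC^1(\mathbb R;H^j)$, with Schwartz data, such that*
$$
\int_{|x|\le2/t}|\psi(t,x)|^2dx\ge(1-\varepsilon)Q\qquad\text{for all }t\ge1 .
$$

*(b) Given any function $\omega(t)\to\infty$, a solution in $\bigcap_jC^1(\mathbb R;H^j)$ with $\|\psi(t)\|_\infty\le\omega(t)$ for all large $t$ and*
$$
\limsup_{t\to\infty}\int_{|x|\le1}|\psi(t,x)|^2dx\ge(1-\varepsilon)Q .
$$

*(c) A solution with $C_c^\infty$ data that blows up at $t=1$, with*
$$
\int_{|x|\le3(1-t)}|\psi(t,x)|^2dx\ge(1-\varepsilon)Q\qquad\text{for }\tfrac12\le t<1 .
$$

Part (a) satisfies every hypothesis of [4, Theorem 1.1] and violates (3). Part (b) shows that boundedness in (B) cannot be relaxed to any growth rate, however slow. The scaling $\psi\mapsto\lambda^{1/(2k+2)}\psi(\lambda t,\lambda x)$ multiplies $Q$ by $\lambda^{-k/(k+1)}$. Trapping and blow-up therefore occur with arbitrarily small charge.

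The null condition cannot be removed from (B) either, even for small data and a cubic nonlinearity.

**Theorem 3 (spreading without the null condition).** *Let $W=4(|v|^2-|u|^2)\operatorname{Im}(u\bar v)$, which is symmetric. Let $u_0,v_0\ge0$ be smooth, supported in $[-\ell,\ell]$, and not both zero. Then the solution exists and is bounded on $[0,\infty)\times\mathbb R$, and*
$$
|\psi(t,x)|^2\ge c_0/t\qquad\text{for }|x|\le t-\ell,
$$
*where $c_0>0$ depends only on $Q$. Thus the charge in $|x|\le\nu t$ does not tend to zero for any $\nu>0$.*

The nonexistence of breathers asserted in [4] does hold for general potentials, and it extends to moving breathers.

**Theorem 4 (general potentials).** *Suppose that $W$ has no quadratic terms, and let $c\ne\pm1$. Every bounded $H^1$ solution on $[0,\infty)$ satisfies one of the following.*

*(i) $\|\psi(t)\|_{L^2(|x-ct|\le R)}\to0$ for every $R$.*

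*(ii) There is $c_0>0$ such that $\limsup_{t\to\infty}|\psi(t,ct+y)|^2\ge c_0/(1+|y|)$ for all $y$.*

*Moreover, an $H^1$ solution with $|\psi(t+T,x+cT)|=|\psi(t,x)|$ for some $T>0$ and all $t,x$ is zero.*

Two questions are not settled here. The first is whether (3) holds for bounded solutions when $W$ is not null and has no quadratic terms. The second is whether blow-up occurs for the particular potentials studied in [5].

## 2. Standard facts

Put $\xi=t-x$ and $\eta=t+x$. Then (1) reads $2iu_\eta=\partial_{\bar u}W$, $2iv_\xi=\partial_{\bar v}W$. We use three standard facts about systems $u_\eta=N_1$, $v_\xi=N_2$ with polynomial right sides vanishing at the origin. They follow from Picard iteration and Gronwall's inequality.

**(S1)** Data in $H^1$ generate a unique maximal $H^1$ solution. It keeps any higher Sobolev regularity of the data, and it continues as long as its $L^\infty$ norm stays bounded.

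**(S2)** A smooth solution in a backward characteristic triangle is determined by its values on the base.

**(S3)** Suppose $N_1(0,v)\equiv0$ and $N_2(u,0)\equiv0$. If $u$ vanishes at one point of a line $\xi=\text{const}$, it vanishes on that line. The same holds for $v$ on lines $\eta=\text{const}$.

For smooth solutions, (2) says that the form
$$
|v|^2d\eta-|u|^2d\xi \tag{8}
$$
is closed. On a time slice this form equals $|\psi|^2dx$.

## 3. Proof of Theorem 1

Let $0\le\varphi\in C_c^\infty(\mathbb R)$ and $\Theta(y)=\int_{-\infty}^y\varphi$. Since $|u|^2$ and $|v|^2$ are continuous in time with values in $L^1$, we may test (2) against $\Theta(x-t)$. This gives
$$
2\int\varphi(y)\int_0^T|v(t,y+t)|^2dt\,dy=\int\Theta(x)|\psi(0,x)|^2dx-\int\Theta(x-T)|\psi(T,x)|^2dx\le Q\int\varphi .
$$
Since $\varphi$ and $T$ are arbitrary,
$$
\int_0^\infty|v(t,y+t)|^2dt\le Q/2\qquad\text{for a.e. }y. \tag{9}
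$$

Let $U(t,y)=u(t,y+t)$. By (1),
$$
U(t,y)=u_0(y)-i\int_0^t(\partial_{\bar u}W)(\psi(s,y+s))\,ds,
$$
and the right side is locally absolutely continuous in $t$ for almost every $y$. In both cases (A) and (B),
$$
\big|\partial_t|U|^2\big|=|F|\le\kappa\,|v(t,y+t)|^2\,|U|^2 .
$$
Gronwall's inequality and (9) give the first line of (5). The second line is proved in the same way. Integrating the squares of (5) over $|x|\le t-R$ gives (6).

In case (B), put $\phi_1(t,y)=\int_0^tP_1'(|U(s,y)|^2)\,ds$. By (4) and (5),
$$
|\partial_t(e^{i\phi_1}U)|\le C_MK|u_0(y)|\,|v(t,y+t)|^2 .
$$
By (9), $e^{i\phi_1}U$ converges for almost every $y$. It is dominated by $K|u_0|$, so it converges in $L^2$. The argument for $v$ is the same.

Finally, assume (7). On any time interval $[0,T]$ on which $|u|,|v|\le M$, the proof of (5) bounds $|u|$ and $|v|$ by the left side of (7). That number is strictly less than $M$. By continuity the bound holds on the whole forward lifespan, which is infinite by (S1). Negative times are treated in the same way. ∎

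## 4. Collisions of two pulses

We now prepare the proof of Theorem 2. A pulse carrying most of the charge meets a tiny pulse travelling in the opposite direction, and hands over almost all of its charge. Infinitely many tiny pulses are placed in the data, so the charge changes direction infinitely often.

A single transfer resembles backward Raman amplification [7]. Using an infinite sequence of prearranged transfers to finer scales is in the spirit of [8]. No result of either paper is used.

### Locked phases

Let $W=W_k$. Take $u=e^{i\alpha}p$ and $v=e^{i\beta}q$, with $p,q$ real and with constants $\alpha,\beta$ such that
$$
e^{2i(\alpha-\beta)}=i\sigma,\qquad\sigma=\pm1. \tag{10}
$$
Then $\operatorname{Re}(u^2\bar v^2)=0$. With $G=p^{2k}+q^{2k}$, it follows that $\partial_{\bar u}W=G\bar uv^2$ and $\partial_{\bar v}W=Gu^2\bar v$. So (1) is equivalent to
$$
2p_\eta=-\sigma Gpq^2,\qquad 2q_\xi=\sigma Gp^2q. \tag{11}
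$$
The densities $a=p^2$ and $b=q^2$ satisfy
$$
a_\eta=-\sigma(a^k+b^k)ab,\qquad b_\xi=\sigma(a^k+b^k)ab. \tag{12}
$$
Exchanging $(p,\xi)$ with $(q,\eta)$ changes the sign of $\sigma$.

A *profile* is the square of a nonnegative, nonzero function in $C_c^\infty((0,1))$. The *collision* of two profiles $f,g$ with sign $\sigma$ is the solution of (11) that equals $(\sqrt{f(\xi)},\sqrt{g(\eta)})$ for $t\le0$. This pair solves (11) for $t\le0$ because $f(\xi)g(\eta)=0$ there.

By (S3), $p,q\ge0$, and $a$ and $b$ vanish exactly where $f(\xi)$ and $g(\eta)$ do, respectively. The interaction is therefore confined to $\operatorname{supp}f\times\operatorname{supp}g$. In particular, $a=f(\xi)$ for $\eta\le0$ and $b=g(\eta)$ for $\xi\le0$.

**Lemma 5.** *Every collision is smooth on all of $\mathbb R^2$. The outgoing profiles $f^+=a(\cdot,1)$ and $g^+=b(1,\cdot)$ have the same supports as $f$ and $g$, and*
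$$
\int f^++\int g^+=\int f+\int g. \tag{13}
$$
*If $\sigma=1$, then $f^+\le a\le f$ and $g\le b\le g^+$, and*
$$
\|f^+\|_\infty^k\le\frac1{\int g},\qquad \int(f^+)^{k+1}\le\log\frac{\int g^+}{\int g}. \tag{14}
$$

*Proof.* By symmetry we may take $\sigma=1$. We work in the maximal domain $\{t<T^*\}$. There $a$ is nonincreasing in $\eta$, so $a\le A:=\max f$, and $b$ is nondecreasing in $\xi$. We must bound $b$.

Put $g_*=e^{-A(A^k+1)}$. As long as $b\le1$, we have $b_\xi\le A(A^k+1)\,b\,\mathbf 1_{[0,1]}(\xi)$. Hence $b<1$ on every line $\eta=\text{const}$ with $g(\eta)<g_*$.

On a line with $g(\eta)\ge g_*$ we have $b>0$, and we define
$$
Z=b^{-k-1}b_\eta+b .
$$
By (12),
$$
\partial_\xi(b^{-k-1}b_\eta)=\partial_\eta(b^{-k-1}b_\xi)=\partial_\eta(a^{k+1}b^{-k}+a).
$$
Using first $a_\eta+b_\xi=0$ and then $a_\eta\le-ab^{k+1}$, we get
$$
Z_\xi=(k+1)a^kb^{-k}a_\eta-ka^{k+1}(Z-b)\le-ka^{k+1}Z .
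$$
For $\xi\le0$ we have $Z=g^{-k-1}g'+g$. Therefore, on all these lines,
$$
Z\le Z_0:=g_*^{-k-1}\max|g'|+\max g .
$$

Now fix $(\xi,\eta_0)$ in the domain. The function $b(\xi,\cdot)$ attains its maximum over $(-\infty,\eta_0]$ at a point $\eta_1$ where $b_\eta\ge0$. If $g(\eta_1)<g_*$, this maximum is less than $1$. Otherwise it is at most $Z(\xi,\eta_1)\le Z_0$. So $b\le\max(1,Z_0)$, and $T^*=\infty$ by (S1).

Integrating $a_\eta+b_\xi=0$ over the unit square gives (13). The pointwise bounds on $a$ and $b$ follow from monotonicity.

Where $f(\xi)>0$, we have $(a^{-k})_\eta\ge kb\ge g(\eta)$. Integrating in $\eta$ gives the first bound in (14). Also $b_\xi\ge a^{k+1}b\ge(f^+)^{k+1}b$, so
$$
g^+(\eta)\ge g(\eta)\exp\int(f^+)^{k+1}.
$$
Integrating in $\eta$ gives the second bound. ∎

The bounds (14) control what remains of $f$ in terms of the charges alone. The next lemma treats collisions in which $g$ is too small to change $f$ much.

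**Lemma 6.** *Let $\sigma=\pm1$. Suppose that*
$$
\|f\|_\infty\le A,\qquad 2^{k+1}\int(f^{k+1}+f)\le\Lambda,\qquad e^\Lambda\|g\|_\infty\le\gamma,\qquad \theta:=((2A)^k+1)\gamma<\log2 .
$$
*Then $e^{-\Lambda}g(\eta)\le b\le e^\Lambda g(\eta)$ and $a\le e^\theta f(\xi)$ everywhere.*

*Proof.* It suffices to work in the unit square. We have $a=f(\xi)e^{-\sigma E}$, where $E=\int_0^\eta(a^k+b^k)b\,d\eta'\ge0$.

Suppose $E\le\log2$ on $[0,1]\times[0,\eta_0]$. Then $a\le2f$ on this rectangle. Along each line $\eta=\text{const}$ in it, as long as $b\le1$,
$$
|b_\xi|\le2^{k+1}(f^{k+1}+f)\,b .
$$
This gives $e^{-\Lambda}g\le b\le e^\Lambda g\le\gamma<1$, so these bounds persist along the whole line. It follows that $E\le\theta<\log2$ on the rectangle. Since $E=0$ at $\eta=0$, continuity lets us take $\eta_0=1$. ∎

## 5. Proof of Theorem 2

### Step 1. The pulses

Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le2$ and $\int\chi^2=1$. Choose $N\ge\max(2^{k+4},5/\varepsilon)$ so large that
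$$
4N^{3(n+1)}\le e^{N^n/4}\quad(n\ge1),\qquad \big(4^ke^{2N^{n-2}}+1\big)e^{-N^n/2}\le2^{-n}\quad(n\ge3). \tag{15}
$$
For $n\ge0$, pulse $n$ has the initial profile
$$
f_n(s)=\frac{\epsilon_n}{\delta_n}\,\chi\Big(\frac s{\delta_n}\Big)^2,\qquad \delta_n=N^{-3(n+1)},\qquad\epsilon_0=1,\qquad\epsilon_n=e^{-N^n}\ \ (n\ge1).
$$
The total charge is $Q=\sum\epsilon_n\le1+1/N$. By (15),
$$
e^{N^n/4}\|f_n\|_\infty\le e^{-N^n/2}\qquad(n\ge1). \tag{16}
$$

We first define a sequence of collisions without placing them in spacetime. At *stage* $n=1,2,\dots$, pulse $n$ collides with each pulse $m<n$ of opposite parity, in increasing order of $m$. In that collision:

- $f$ is the current profile of pulse $m$, and $g$ is the current profile of pulse $n$;
- the sign is given by $i\sigma=i^{\,n-m}$;
- afterwards the two profiles are replaced by $f^+$ and $g^+$.

By Lemma 5, all these collisions exist and preserve the total charge and the supports. Each pulse meets every pulse of opposite parity exactly once, in increasing order of index.

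The last collision of stage $n$ has $m=n-1$ and $\sigma=1$. We call it the *main* collision. The others have $m\le n-3$ and are called *minor*. Let $h_n$ and $r_{n-1}$ be the profiles of pulses $n$ and $n-1$ at the end of stage $n$, and put $h_0=f_0$.

### Step 2. Almost all the charge is passed on

**Lemma 7.** *For every $n\ge1$ the following hold.*

*(i) Until the main collision of stage $n$ begins, the density of pulse $n$ lies between $e^{-N^n/4}f_n$ and $e^{N^n/4}f_n$.*

*(ii) Throughout a minor collision of stage $n$, the density of the older pulse is at most $\exp(2^{-n})$ times its incoming profile.*

*(iii) $\|r_{n-1}\|_\infty^k\le e^{2N^n}$, $\ \int r_{n-1}^{k+1}\le2N^n$, and $\int r_{n-1}\le2N^{-n}$.*

*Proof.* We use induction on $n$. Consider a minor collision of stage $n$ with pulse $m\le n-3$. Since the end of stage $m+1$, pulse $m$ has had only minor collisions, at most one per stage. By (ii) for the earlier stages, its profile satisfies $f\le e^{1/4}r_m\le2r_m$. By (iii) for stage $m+1$,
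$$
(2\|f\|_\infty)^k\le4^ke^{2N^{n-2}},\qquad 2^{k+1}\int(f^{k+1}+f)\le\Lambda_m:=4^{k+2}N^{m+1}.
$$
Since $N\ge2^{k+4}$,
$$
\sum_{m\le n-3}\Lambda_m\le2\cdot4^{k+2}N^{n-2}\le N^n/4 .
$$
In view of (16), we can apply Lemma 6 successively to the minor collisions of stage $n$, with $\Lambda=\Lambda_m$ and $\gamma=e^{-N^n/2}$. In each of them $\theta\le2^{-n}$ by (15). This proves (i) and (ii). For $n=1,2$ there are no minor collisions, and (i) and (ii) are immediate.

In the main collision, (i) gives $\int g\ge e^{-5N^n/4}$, while $\int g^+\le Q\le2$. The first two bounds in (iii) now follow from (14). The profile $r_{n-1}$ is supported in an interval of length $N^{-3n}$. By Hölder's inequality and $k\ge1$,
$$
\int r_{n-1}\le N^{-3nk/(k+1)}(2N^n)^{1/(k+1)}\le N^{-3n/2}(2N^n)^{1/2}\le2N^{-n}.\qquad∎
$$

Pulse $n-1$ enters the main collision of stage $n$ with profile $h_{n-1}$. So (13) gives $\int h_n\ge\int h_{n-1}-\int r_{n-1}$. Summing and using (iii),
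$$
\int h_n\ge1-\frac4N\ge\Big(1-\frac5N\Big)Q\ge(1-\varepsilon)Q\qquad\text{for all }n\ge0. \tag{17}
$$

We also record bounds on the densities. For $n\ge1$, pulse $n$ has density at most $1$ until it meets pulse $n-1$, by (i) and (16). During its main collisions, the density of pulse $n$ is at most $h_n$, by Lemma 5. Afterwards it is at most $2r_n\le2h_n$. Hence the densities of pulses $0,\dots,n$ never exceed
$$
B_n:=\max\big(1,2\|h_0\|_\infty,\dots,2\|h_n\|_\infty\big)<\infty .
$$

### Step 3. Placing the collisions in spacetime

Take any sequence with $s_0=0$ and $s_{n+1}\ge s_n+\delta_n$, and let $S=\lim s_n\in(0,\infty]$. Nothing in Steps 1 and 2 depends on this sequence. Define
$$
u_0(x)=\sum_{n\text{ even}}e^{-in\pi/4}\sqrt{f_n(-x-s_n)},\qquad v_0(x)=\sum_{n\text{ odd}}e^{-in\pi/4}\sqrt{f_n(x-s_n)} .
$$
The summands have disjoint supports, so the charge is $Q$. For $n\ge1$, the $C^j$ norm of the $n$-th summand is at most
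$$
C_j\,e^{-N^n/2}N^{3(n+1)(j+1/2)}. \tag{18}
$$
Thus the data lie in every $H^j$.

Let $\psi$ be the maximal solution, with forward lifespan $T^*$. The nonlinearity vanishes where $uv=0$. So for $t\le0$ the solution is the free wave $(u_0(-\xi),v_0(\eta))$.

We now describe $\psi$ in $\Omega=\{\xi<S,\ \eta<S\}$. Where $\xi<s_0$ or $\eta<s_1$, take the free wave; one of its components vanishes there. The rest of $\Omega$ is tiled by the cells
$$
[s_j,s_{j+2})\times[s_l,s_{l+2}),\qquad j\text{ even},\ l\text{ odd}.
$$
In this cell, place the collision between pulses $j$ and $l$, translated by $(s_j,s_l)$. Pulse $j$ is carried by $u$, with phase $e^{-ij\pi/4}$. Pulse $l$ is carried by $v$, with phase $e^{-il\pi/4}$.

Condition (10) then reads $i\sigma=i^{\,l-j}$. If $l>j$, this is the sign chosen in Step 1. If $j>l$, it is the opposite sign. This is again correct, because in that case $(p,\xi)$ and $(q,\eta)$ are exchanged. So (1) holds in every cell.

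The interaction takes place in a compact subset of the interior of each cell. Each pulse meets its partners in increasing order, so its outgoing profile from one cell is its incoming profile in the next. The pieces therefore form a smooth solution in $\Omega$. The set $\Omega$ contains the backward characteristic triangle of each of its points. By (S2), this solution equals $\psi$ in $\Omega\cap\{t<T^*\}$.

A pulse $j>n$ meets pulse $j-1$ only at times $t\ge(s_{j-1}+s_j)/2>s_n$. The density bounds of Step 2 therefore give
$$
|u|^2,\ |v|^2\le B_n\qquad\text{for }t\le s_n,\ t<T^*, \tag{19}
$$
at all points of $\Omega$.

If $S<\infty$, then (19) also holds outside $\Omega$. Indeed, by (S3), $u=0$ for $\xi\ge S$ and $v=0$ for $\eta\ge S$. For $\xi<S\le\eta$ we thus have $u_\eta=0$, so $u(\xi,\eta)=u(\xi,S)$. This is a limit of values taken in $\Omega$ at earlier times. The same argument applies to $v$.

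By (19) and (S1), $T^*\ge S$.

### Step 4. Locating the charge

Let $s_n+\delta_n\le t<S$. Integrate the closed form (8) around the triangle bounded by the lines $\xi=s_n$, $\eta=s_n$ and the time slice $t$. With null coordinates as arguments on the right side,
$$
\int_{|x|\le t-s_n}|\psi(t,x)|^2dx=\int_{s_n}^{2t-s_n}|u(\xi,s_n)|^2d\xi+\int_{s_n}^{2t-s_n}|v(s_n,\eta)|^2d\eta .
$$
Suppose $n$ is even. On the line $\eta=s_n$, pulse $n$ has crossed all odd pulses of smaller index and none of larger index. So $|u(\xi,s_n)|^2=h_n(\xi-s_n)$ for $s_n\le\xi\le s_n+\delta_n$. For odd $n$, the corresponding statement holds for $v$ on $\xi=s_n$. By (17),
$$
\int_{|x|\le t-s_n}|\psi(t,x)|^2dx\ge(1-\varepsilon)Q\qquad\text{for }s_n+\delta_n\le t<S. \tag{20}
$$

### Step 5. Choosing the positions

(a) Take $s_n=\sqrt n$. Then $s_{n+1}-s_n\ge\delta_n$ and $S=\infty$. The data are Schwartz by (18). Given $t\ge1$, choose $n$ with $s_{n+1}\le t<s_{n+2}$. Then
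$$
t-s_n\le s_{n+2}-s_n=\frac2{s_{n+2}+s_n}\le\frac2t,
$$
and (20) gives the claim.

(b) Choose $s_n\to\infty$ so fast that $\omega(t)\ge\sqrt{2B_{n+1}}$ whenever $t\ge s_n$ and $n\ge1$. By (19), $\|\psi(t)\|_\infty\le\omega(t)$ for $t\ge s_1$. Now apply (20) at the times $t=s_n+\delta_n$.

(c) Take $s_n=1-2^{-n}$. Then $s_{n+1}-s_n\ge\delta_n$ and $S=1$. The data are smooth and supported in $[-1,1]$. If $s_{n+1}\le t<s_{n+2}$, then
$$
t-s_n\le3\cdot2^{-n-2}\le3(1-t),
$$
and (20) gives the stated concentration. In particular $\|\psi(t)\|_\infty^2\ge(1-\varepsilon)Q/(6(1-t))$, so $T^*=1$. ∎

## 6. Proof of Theorem 3

For real $u,v$, equation (1) becomes
$$
u_\eta=(v^2-u^2)v,\qquad v_\xi=(u^2-v^2)u. \tag{21}
$$
For nonnegative solutions, the densities $u^2,v^2$ obey a kinetic system of Carleman type; compare [6].

Let $0\le u_0,v_0\le M$. Put $\lambda=2M^2$ and $\Phi(u,v)=\lambda u+(v^2-u^2)v$. On $[0,M]^2$ the function $\Phi$ is nondecreasing in $u$, so
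$$
0\le\Phi(0,v)\le\Phi(u,v)\le\Phi(M,v)\le\lambda M .
$$
Picard iteration for the equivalent system $u_\eta+\lambda u=\Phi(u,v)$, $v_\xi+\lambda v=\Phi(v,u)$ therefore preserves the square $[0,M]^2$. By (S1), the solution is smooth for all $t\ge0$ and stays in this square. By (S2), it vanishes for $|x|\ge t+\ell$.

Fix $(t,x)$ with $|x|\le t-\ell$. Its null coordinates satisfy $\xi_0,\eta_0\ge\ell$. System (21) is invariant under $x\mapsto-x$, $u\leftrightarrow v$. So we may assume that
$$
Q_+:=\int_x^\infty|\psi(t,x')|^2dx'\ge Q/2.
$$
The segment $\Gamma=\{(\xi,\eta_0):-\ell\le\xi\le\xi_0\}$ lies in the half-plane of nonnegative times. Its length in $\xi$ is $D=\xi_0+\ell\le2t$. Since (8) is closed, $\int_\Gamma u^2d\xi=Q_+$. By Hölder's inequality,
$$
\int_\Gamma u\,d\xi\le\sqrt{DQ},\qquad\int_\Gamma u^3d\xi\ge(Q/2)^{3/2}D^{-1/2}.
$$

Put $X=\sqrt D\,\max_\Gamma v$. Integrate $v_\xi=u^3-uv^2$ over $\Gamma$, using $v(-\ell,\eta_0)=0$. This gives
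$$
(Q/2)^{3/2}\le X+\sqrt Q\,X^2 .
$$
Hence $X\ge X_0$ for some $X_0>0$ depending only on $Q$.

Wherever $v>0$, we have $(1/v)_\xi\le u$. Start at a maximum point of $v$ on $\Gamma$ and integrate up to $\xi_0$. We find that $v$ stays positive and that
$$
\frac1{v(\xi_0,\eta_0)}\le\sqrt D\,\big(X_0^{-1}+\sqrt Q\big).
$$
Since $D\le2t$, the theorem holds with $c_0=\frac12(X_0^{-1}+\sqrt Q)^{-2}$. ∎

## 7. Proof of Theorem 4

Put $w(t,y)=\max(|u|,|v|)(t,ct+y)$ and $\mu(y)=\limsup_{t\to\infty}w(t,y)$. Then $\mu$ is a bounded Borel function. By gauge invariance, all monomials of $W$ have even degree. Since there are no quadratic terms and $\psi$ is bounded, the nonlinear terms are bounded by $Cw^3$.

The two characteristics through $(t,ct+y)$ reach the line $\{(t',ct'+z)\}$ at the times $t_\pm(z)=t+(z-y)/(\pm1-c)$. For fixed $y,y'$ and large $t$, integration along the first characteristic gives
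$$
|u(t,ct+y)|\le w(t_+(y'),y')+C\Big|\int_y^{y'}w(t_+(z),z)^3dz\Big| .
$$
The same bound holds for $v$, with $t_-$ in place of $t_+$. Take the upper limit as $t\to\infty$, using the reverse Fatou lemma, and then exchange $y$ and $y'$. We obtain
$$
|\mu(y)-\mu(y')|\le C\Big|\int_y^{y'}\mu^3\Big| .
$$
So $\mu$ is Lipschitz, and $|(\mu^{-2})'|\le2C$ almost everywhere on $\{\mu>0\}$.

If $\mu\equiv0$, dominated convergence gives (i). If $\mu(y_0)>0$ for some $y_0$, then $\mu$ is positive everywhere and $\mu(y)^{-2}\le\mu(y_0)^{-2}+2C|y-y_0|$. This gives (ii).

Now suppose $|\psi(t+T,x+cT)|=|\psi(t,x)|$. Then $\psi$ is bounded. The function $\Psi(t,y)=\psi(t,ct+y)$ belongs to $C^1([0,T];L^2)$, and $|\Psi|$ is periodic in $t$. By Sobolev's inequality in $t$, for almost every $y$,
$$
\sup_t|\Psi(t,y)|^2\le C_T\int_0^T\big(|\Psi|^2+|\partial_t\Psi|^2\big)(t,y)\,dt .
$$
The right side is integrable in $y$, so (ii) is impossible. Hence (i) holds, and periodicity forces $\psi=0$. ∎
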